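\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Bergman-Hodge kernel asymptotics from a harmonic oscillator
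normal to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berman and Sj\"ostrand which
describes, by a complex phase and a classical symbol, the projection onto
harmonic $(0,q)$-forms with values in a high power of a line bundle of
non-degenerate curvature. The proof consists in dividing the kernel of the
identity by the operator $A\mapsto\Delta A+A\Delta$, which to leading order
is a harmonic oscillator normal to the diagonal. Its tools are Taylor
series, Hermite functions and basic elliptic theory.
\medskip\par
\centerline{\bf R\'esum\'e}\smallskip\par
Nous donnons une preuve courte du th\'eor\`eme de Berman et Sj\"ostrand sur
le noyau de Bergman-Hodge. Elle consiste \`a diviser le noyau de
l'identit\'e par l'op\'erateur $A\mapsto\Delta A+A\Delta$, qui est en
premi\`ere approximation un oscillateur harmonique transverse \`a la
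diagonale.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

Let $X$ be a compact complex manifold of dimension $n$, equipped with a
Hermitian metric and a smooth positive measure $m$, and let $L$ be a
holomorphic Hermitian line bundle on $X$. We suppose throughout that the
curvature $\Theta$ of the Chern connection $\nabla$ has $n_-$ negative and
$n-n_-$ positive eigenvalues at every point. Put
$\Lambda=\Lambda^{0,q}T^*X$, let $\Delta_q=\db\,\db^*+\db^*\db$ act on
sections of $L^k\otimes\Lambda$, and let $\Pi$ be the orthogonal projection
onto its null space.

By a \emph{kernel} we mean a smooth or distributional section
\[
A(x,y):L^k_y\otimes\Lambda_y\to L^k_x\otimes\Lambda_x
\]
over $X\times X$, depending on $k$. We identify it with the operator
$u\mapsto\int A(\cdot,y)u(y)\,m(dy)$. A kernel is \emph{negligible} if, in
the trivializations given by fixed local unitary frames of $L$, all its
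derivatives are $\cO(k^{-N})$ for every $N$, locally uniformly.

R.~Berman and J.~Sj\"ostrand \cite[Theorem 5.1]{BS} proved the following
for large $k$. If $q\ne n_-$, then $\Pi=0$. If $q=n_-$, the kernel $K$ of
$\Pi$ is negligible off the diagonal $D\subset X\times X$, and near $D$ it
is given in a unitary frame by
\[
K(x,y)=k^ne^{k\psi(x,y)}b(x,y;k)+\text{negligible},\qquad
b\sim\sum_{j\ge0}k^{-j}b_j .
\]
Here $\re\psi\asymp-|x-y|^2$, and $d\psi$ is tied to the stable manifolds
of the symbol of $\Delta_q$. Our purpose is to give an elementary proof of
this result. The complete statement is Theorem \ref{main}.

The idea is to consider, with $\Delta=\Delta_{n_-}$, the operator
\[
\cL A=\Delta A+A\Delta
\]
on kernels. Suppose that the kernel $I$ of the identity has been written as
\begin{equation}\label{idea}
I=A+\cL A',\qquad \cL A=0 .
\end{equation}
Since $\Delta\ge0$, the second equation means that $A=\Pi A\Pi$. Multiplying
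the first one by $\Pi$ on both sides, we find $A=\Pi$. Now (\ref{idea}) is a
pair of \emph{linear differential} equations on $X\times X$, and the
spectral gap of $\Delta$ allows us to solve them only approximately. This is
easy for the following reason. At the scale $k^{-1/2}$, the operator
$\Delta$ is a Landau Hamiltonian, with a null space of infinite dimension.
In $\cL$ the angular momentum terms from the two variables cancel. What
remains is a harmonic oscillator in $x-y$, whose null space is a line.

\subsection{Overview}

Section \ref{rev} contains the Weitzenb\"ock formula and the spectral gap.
In Section \ref{wkb} we construct WKB solutions of $\cL A=0$ by Taylor
expansion at $D$, one for each function on $X$. In Section \ref{div} we
invert the oscillator and solve the first equation in (\ref{idea}) to every
order. In Section \ref{glob} we deduce the expansion of $K$ and verify that
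our phase is the one in \cite{BS}.

We take for granted the spectral theorem and the a priori estimate for
elliptic operators, the Sobolev embedding, Borel's lemma (for Taylor series
along a submanifold and for asymptotic sums), and the Hermite expansion as
recalled in Section \ref{div}. Everything else is proved.

\subsection{Historical remarks}

For $n_-=0$, the expansion on the diagonal is due to D.~Catlin \cite{Ca} and
S.~Zelditch \cite{Ze}, who deduced it from the work of L.~Boutet de Monvel
and J.~Sj\"ostrand \cite{BoSj}. Direct proofs in that case were given by
R.~Berman, B.~Berndtsson and J.~Sj\"ostrand \cite{BBS}, and later in
\cite{HKSX,Hou}. For $(0,q)$-forms, Y.-L.~Chiang \cite{Chi} obtained the
leading term by a simple scaling argument.

We know of three routes to a complete expansion in arbitrary signature. The
proof in \cite{BS} follows a heat parametrix of Menikoff--Sj\"ostrand type
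\cite{MeSj} up to infinite time, within the theory of Fourier integral
operators with complex phase \cite{MelSj}; see \cite{HM} for a local
version. X.~Ma and G.~Marinescu \cite{MM} independently extended the method
of X.~Dai, K.~Liu and X.~Ma \cite{DLM}, which rests on finite propagation
speed and on weighted estimates for rescaled resolvents and heat kernels;
see also \cite{Ko}. The third route, the most elementary and the closest to
ours, is that of L.~Charles \cite{Ch1,Ch2,Ch3}. He sets up an algebra of
Gaussian kernels with a symbol calculus, shows by an approximate resolvent
that the spectral projection is close to an element of the algebra,
constructs a formal projection commuting with the Laplacian, and identifies
it with the true one. The last two routes apply to more general operators.
They give a Gaussian times a series in $k^{-1/2}$ with polynomial
coefficients, rather than one phase and a classical symbol.

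The present proof involves no resolvent or heat kernel of $\Delta$, no
weighted estimates for $\Delta$, and no stationary phase. Approximate
kernels are never composed, so there is no symbol calculus and no equation
$\Pi^2=\Pi$ to solve. Nor is a separate argument needed to show that the
approximate solutions exhaust the null space.

Several ingredients are borrowed. The spectral gap is obtained as in
\cite{GU,MM}. The rescaling and the parity argument come from
\cite{BL,DLM}. The description of kernels by profiles in $\sqrt k\,(x-y)$,
relative to parallel transport, is that of \cite{Ch1,Ch2} and goes back to
the Hermite distributions of \cite{BG}; singular kernels of this kind occur
in Charles' study of the resolvent \cite{Ch4}. Section \ref{wkb} adapts the
WKB construction at a potential well of B.~Helffer and J.~Sj\"ostrand
(\cite{HS}, \cite[Chapter 3]{DS}), and our use of the gap there takes the
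place of the ``Witten trick'' in \cite{BS}. What is new, as far as we know,
is the use of $\cL$ and of (\ref{idea}).

\section{The Hodge Laplacian and its spectral gap, a review}\label{rev}

Let $Z_1,\dots,Z_n$ be a local orthonormal frame of $T^{0,1}X$, with dual
frame $e_1,\dots,e_n$, and write $Z_j=U_j+iU_{n+j}$ with real vector fields
$U_a$. We give $X$ the Riemannian metric $g$ for which $U_1,\dots,U_{2n}$
are orthonormal; it is a constant multiple of the real part of the Hermitian
metric. We use $g$ to identify vectors and covectors, and a dot denotes its
complex bilinear extension. Define a real two-form $\omega$ and a
skew-symmetric invertible endomorphism $B$ of $TX$ by
\[
\Theta=-i\omega,\qquad \omega(u,v)=Bu\cdot v .
\]
Then $|B|=(-B^2)^{1/2}$ and $\kappa=\frac12\tr|B|$ are smooth and positive.
At a given point we can choose the frame so that
\begin{equation}\label{diag}
\Theta(\ov Z_l,Z_j)=2\mu_j\delta_{jl},
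\end{equation}
where the $\mu_j$ are non-zero and $n_-$ of them are negative. At that point
$BU_j=\mu_jU_{n+j}$, $BU_{n+j}=-\mu_jU_j$ and $\kappa=\sum|\mu_j|$.

Fix unitary connections on the bundles $\Lambda^{0,q}T^*X$ and write
$\nabla$ for all induced connections. The sign $\simeq$ between two
differential operators means that their difference is locally of the form
$\sum_aR_a\nabla_{U_a}+R_0$, with smooth matrices $R_a$, $R_0$ independent
of $k$. For example, $[\nabla_u,\nabla_v]\simeq k\Theta(u,v)$ and
$\nabla^*\nabla\simeq-\sum\nabla_{U_a}^2$, whatever the measure $m$.

\begin{prop}\label{weitz}
We have $\Delta_q\simeq\nabla^*\nabla+k(W-\kappa)$, where $W\ge0$ is a
smooth Hermitian endomorphism of $\Lambda$. If $q\ne n_-$, then $W>0$. If
$q=n_-$, then $\ker W(x)$ is a line for every $x$.
\end{prop}

\begin{proof}
Let $e_j^\wedge$ be exterior multiplication by $e_j$ and $e_j^\rfloor$ its
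adjoint. Up to terms of order zero independent of $k$, we have
$\db=\sum e_j^\wedge\nabla_{Z_j}$ and
$\db^*=-\sum e_j^\rfloor\nabla_{\ov Z_j}$. Since
$e_j^\wedge e_l^\rfloor+e_l^\rfloor e_j^\wedge=\delta_{jl}$,
\begin{align*}
\Delta_q&\simeq-\sum_j\nabla_{\ov Z_j}\nabla_{Z_j}
+\sum_{j,l}e_j^\wedge e_l^\rfloor[\nabla_{\ov Z_l},\nabla_{Z_j}]\\
&\simeq\nabla^*\nabla+k\sum_{j,l}\Theta(\ov Z_l,Z_j)
\big(e_j^\wedge e_l^\rfloor-\tfrac12\delta_{jl}\big).
\end{align*}
The last sum does not depend on the frame, and we call it $W-\kappa$. At a
point where (\ref{diag}) holds, the form
$e_{j_1}\wedge\dots\wedge e_{j_q}$ is an eigenvector of $W$ with eigenvalue
\[
2\sum_{j\in J,\ \mu_j>0}|\mu_j|+2\sum_{j\notin J,\ \mu_j<0}|\mu_j|,
\qquad J=\{j_1,\dots,j_q\}.
\]
This vanishes exactly when $J=\{j;\ \mu_j<0\}$.
\end{proof}

\begin{prop}\label{gap}
There is a constant $C>0$ such that for large $k$ we have $\Delta_q\ge k/C$
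when $q\ne n_-$, and the spectrum of $\Delta_{n_-}$ is contained in
$\{0\}\cup[k/C,\infty[$.
\end{prop}

\begin{proof}
The endomorphism $J'=B|B|^{-1}$ is orthogonal, so
\[
\|\nabla u\|^2\ge
\Big|\int\sum_a\langle\nabla_{J'U_a}u,\nabla_{U_a}u\rangle\,m(dx)\Big| .
\]
After an integration by parts the integral becomes $(Fu|u)$, where, $J'$
being skew-symmetric,
\[
F\simeq-\frac12\sum_{a,b}(J'U_a\cdot U_b)[\nabla_{U_a},\nabla_{U_b}]
\simeq\frac{ik}2\sum_aJ'U_a\cdot BU_a=ik\kappa .
\]
Hence $\|\nabla u\|^2\ge k(\kappa u|u)-C(\|\nabla u\|+\|u\|)\|u\|$. If
$q\ne n_-$, choose $0<\eta<1$ with $W\ge2\eta\kappa$. Applying the
inequality to $(1-\eta)\|\nabla u\|^2$ and using Proposition \ref{weitz},
we get
\[
(\Delta_qu|u)\ge\eta\|\nabla u\|^2+\eta k(\kappa u|u)
-C(\|\nabla u\|+\|u\|)\|u\| ,
\]
which gives the first assertion. If $u$ is an eigenform of $\Delta_{n_-}$
with eigenvalue $\lambda>0$, then one of $\db u$, $\db^*u$ is non-zero. So
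$\lambda$ is also an eigenvalue in degree $n_-+1$ or $n_--1$, and
$\lambda\ge k/C$.
\end{proof}

\section{The associated equation on $X\times X$}\label{wkb}

From now on $q=n_-$, $\Delta=\Delta_q$, and $k$ is large. Let $P(x)$ be the
orthogonal projection of $\Lambda_x$ onto the line $\ker W(x)$; it depends
smoothly on $x$. Since $A\Delta=(\Delta A^*)^*$, Proposition \ref{weitz}
shows that $\cL$ is an elliptic differential operator on $X\times X$. With
the product metric and connection,
\begin{equation}\label{L}
\cL\simeq\nabla^*\nabla+k\big(\cW-\kappa(x)-\kappa(y)\big),\qquad
\cW A=W(x)A+AW(y).
\end{equation}

Let $(u_j)$ be an orthonormal basis of eigenforms of $\Delta$, with
eigenvalues $\lambda_j$. The kernels $u_j(x)u_l(y)^*$ form an orthonormal
basis of eigensections of $\cL$, with eigenvalues $\lambda_j+\lambda_l$. So
$\cL$ is selfadjoint, with spectrum in $\{0\}\cup[k/C,\infty[$, and in
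particular
\begin{equation}\label{gapL}
\|\cL^2A\|\ge\frac kC\|\cL A\|
\end{equation}
for smooth $A$. The orthogonal projection onto the null space of $\cL$ is
$\cP A=\Pi A\Pi$. Its range is spanned by finitely many smooth kernels, so
it extends to distributions, and there
\begin{equation}\label{PI}
\cP\cL=0,\qquad \cP I=K .
\end{equation}

For $s\in\mathbb N$ put $\|A\|_s=\sum_{j\le s}\|\nabla^jA\|$, and let
$\|\cdot\|_{-s}$ be the dual norm. In a fixed local unitary frame these are
equivalent to the usual Sobolev norms up to factors $\cO(k^s)$. Thus $A$ is
negligible if and only if $\|A\|_s=\cO(k^{-\infty})$ for every $s$. The
following crude estimates will be enough.

\begin{lem}\label{crude}
{\rm(a)} For every $s\in\mathbb N$ there is $C_s$ such that
$\|\cP A\|_s\le k^{C_s}\|A\|_{-s}$.

{\rm(b)} If $\cL A$ is negligible, then so is $A-\cP A$.
\end{lem}

\begin{proof}
In a local unitary frame the second order part of $\cL$ is independent of
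$k$, and the other coefficients are $\cO(k^2)$ in $C^\infty$. The elliptic
estimate therefore gives
\begin{equation}\label{ell}
\|A\|_{s+1}\le k^{C_s}\big(\|\cL A\|_s+\|A\|_s\big).
\end{equation}
By iteration $\|\cP A\|_s\le k^{C_s}\|A\|$ with a new $C_s$, and by duality
$\|\cP A\|\le k^{C_s}\|A\|_{-s}$. Since $\cP=\cP^2$, (a) follows. For (b),
the gap gives $\|A-\cP A\|\le Ck^{-1}\|\cL A\|$, and we apply (\ref{ell})
repeatedly to $A-\cP A$.
\end{proof}

We now look for WKB solutions of $\cL A=0$. For $(x,y)$ near $D$, let
$\tau(x,y):L_y\to L_x$ be parallel transport along the shortest geodesic.
Then $\nabla\tau=-i\alpha\otimes\tau$ with a real one-form $\alpha$. In
local real coordinates we put $z=x-y$, and we have
\begin{equation}\label{alpha}
\alpha=\tfrac12Bz\cdot(dx+dy)+\cO(|z|^2).
\end{equation}
Here and in similar formulas, $B$ and $g$ are evaluated at $y$. Indeed, let
$t$ be a unitary frame of $L$ and write $\nabla t=-i\beta\otimes t$, so that
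$d\beta=\omega$. Then $\tau=e^{i\gamma}t(x)t(y)^*$, where
$\gamma=\int_y^x\beta=\sum\beta_a(\frac{x+y}2)z_a+\cO(|z|^3)$. Thus
$\alpha=\beta(x)-\beta(y)-d\gamma$, and Taylor expansion at $(x+y)/2$ gives
(\ref{alpha}).

Call a smooth complex function $\Phi$, defined near $D$, \emph{admissible}
if
\[
\Phi=\tfrac12Sz\cdot z+\cO(|z|^3),
\]
where $S=S(y)$ is symmetric and $\re S>0$. Put
\[
\Psi=e^{-\Phi}\tau,\qquad\theta=d\Phi+i\alpha,
\qquad\text{so that}\quad\nabla\Psi=-\theta\otimes\Psi .
\]
By (\ref{alpha}),
\begin{equation}\label{theta}
\theta=\big(Sz+\tfrac i2Bz\big)\cdot dx+\big(-Sz+\tfrac i2Bz\big)\cdot dy
+\cO(|z|^2).
\end{equation}
We write $f\equiv f'$ if $f-f'$ is \emph{flat}, that is, vanishes to
infinite order on $D$. If $f=\cO(|z|^j)$, its \emph{leading term} of degree
$j$ is a homogeneous polynomial in $z\in T_yX$, depending smoothly on $y$.
It is independent of the coordinates, and every such family of polynomials
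is the leading term of some $f$.

\begin{prop}\label{phase}
The eikonal equation $\theta\cdot\theta\equiv0$ has an admissible solution
with $\Phi(y,x)=\ov{\Phi(x,y)}$ and $S=\frac12|B|$. Over any open subset of
$D$, two admissible solutions differ by a flat function.
\end{prop}

\begin{proof}
By (\ref{theta}),
$\theta\cdot\theta=2Sz\cdot Sz-\frac12Bz\cdot Bz+\cO(|z|^3)$. So the
equation holds to second order if and only if $S^2=\frac14|B|^2$. In that
case $S$ commutes with $|B|$, and $(S-\frac12|B|)(S+\frac12|B|)=0$. The
second factor has positive real part, so $S=\frac12|B|$ is the only
admissible choice.

Let $\nu$ be the complex vector field $\nu f=2\theta\cdot df$. In the
coordinates $(y,z)$, (\ref{theta}) gives
\[
\nu=\nu_0+\cO(|z|^2)\partial_z+\cO(|z|)\partial_y,\qquad
\nu_0=2\sum_a(|B|z)_a\partial_{z_a}.
\]
So $\nu$ does not lower the order of vanishing, and it acts on leading terms
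as $\nu_0$. In an eigenbasis of $|B|$ the monomials are eigenvectors of
$\nu_0$, with positive eigenvalues in every degree $j\ge1$.

Adding to $\Phi$ a function $f=\cO(|z|^j)$, $j\ge3$, changes
$\theta\cdot\theta$ by $\nu f+df\cdot df=\nu_0f+\cO(|z|^{j+1})$. Hence, if
$\theta\cdot\theta=\cO(|z|^j)$, exactly one leading term of $f$ improves
this to $\cO(|z|^{j+1})$. This proves uniqueness and, with Borel's lemma,
existence.

Finally, $\tau(y,x)=\tau(x,y)^*$, so the isometry $(x,y)\mapsto(y,x)$ pulls
$\alpha$ back to $-\alpha$. Therefore $\ov{\Phi(y,x)}$ is also an admissible
solution. It differs from $\Phi$ by a flat function, and we replace $\Phi$
by the mean of the two.
\end{proof}

Fix this $\Phi$, and a small compact symmetric neighborhood $\Omega$ of $D$
on which $\re\Phi\ge\dist(x,y)^2/C$. An \emph{amplitude} is a smooth section
$a(x,y):\Lambda_y\to\Lambda_x$ supported in $\Omega$. If $a$ is flat, then
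$\Psi^ka$ is negligible, since $|z|^{2N}e^{-k|z|^2/C}=\cO(k^{-N})$. For any
amplitude, the substitution $z=w/\sqrt k$ and dominated convergence give
\begin{equation}\label{norm}
k^n\|\Psi^ka\|^2\to\int_X|a(y,y)|^2\,m_1(dy),\qquad k\to\infty,
\end{equation}
where $m_1$ is a fixed smooth positive measure.

Conjugation by $\Psi^k$ replaces $\nabla$ by $\nabla-k\theta$. So (\ref{L})
gives
\begin{equation}\label{conj}
\cL(\Psi^ka)=\Psi^k\big(-k^2(\theta\cdot\theta)a+k\cT a+\cR a\big),
\end{equation}
where $\cT$ and $\cR$ are differential operators independent of $k$, and
\[
\cT=\nabla_\nu+\dv\theta+\cW-\kappa(x)-\kappa(y)+\cO(|z|).
\]
The last term is a matrix, produced by the first order terms hidden in
$\simeq$. By (\ref{theta}), $\dv\theta=2\tr S=2\kappa$ on $D$. Hence $\cT$
acts on leading terms as $\nu_0+\cW$.

\begin{lem}\label{transport}
Let $c\in C^\infty(X)$ and let $r$ be an amplitude with $PrP=0$ on $D$. Then
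there is an amplitude $a$ with $\cT a\equiv r$ and $PaP=cP$ on $D$. It is
flat over any open subset of $D$ where $c=0$ and $r$ is flat. If $r=0$ on
$D$, then $a=cP$ on $D$.
\end{lem}

\begin{proof}
On $D$ the equation reads $\cW a=r$. There $\cW\ge0$ has kernel
$\mathbb CP$ and range $\{r;\ PrP=0\}$, so the two conditions have a unique
smooth solution $a|_D$. In every degree $j\ge1$, the operator $\nu_0+\cW$ is
invertible, because the summands commute and have positive and non-negative
eigenvalues respectively. So the higher Taylor coefficients of $a$ are
uniquely determined in succession, and Borel's lemma provides $a$.
\end{proof}

\begin{prop}\label{Kc}
For every $c\in C^\infty(X)$ there is a kernel
\[
K_c=k^n\Psi^ka,\qquad a\sim\sum_{j\ge0}k^{-j}a_j\ \text{ in }C^\infty,
\]
such that $\cL K_c$ is negligible, $a_0=cP$ on $D$, and all the amplitudes
$a_j$ are flat at the points $(y,y)$ with $y\notin\supp c$.
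\end{prop}

\begin{proof}
By (\ref{conj}) and Borel's lemma, it suffices to solve
\[
\cT a_0\equiv0,\qquad \cT a_{j+1}+\cR a_j\equiv0,\quad j\ge0 .
\]
Lemma \ref{transport} gives $a_0$. Suppose that $a_0,\dots,a_j$ have been
found, and write $P(\cR a_j)P=eP$ on $D$. We claim that the obstruction $e$
vanishes. By the lemma there is an amplitude $r$ with $\cT r\equiv0$ and
$r=eP$ on $D$, and then an amplitude $a'$ with $\cT a'+\cR a_j\equiv r$. Put
\[
A=\Psi^k\big(a_0+\dots+k^{-j}a_j+k^{-j-1}a'\big).
\]
Modulo negligible kernels, (\ref{conj}) gives
\begin{align*}
\cL A&=k^{-j}\Psi^k\big(r+k^{-1}\cR a'\big),\\
\cL^2A&=k^{-j}\Psi^k\big(\cR r+\cT\cR a'+k^{-1}\cR^2a'\big).
\end{align*}
By (\ref{norm}), $k^{j+n/2}\|\cL^2A\|$ is bounded, while
$k^{j+n/2}\|\cL A\|$ tends to $\|e\|_{L^2(m_1)}$. The gap (\ref{gapL})
forces $e=0$.

The lemma now gives $a_{j+1}$, which we normalize by $Pa_{j+1}P=0$ on $D$.
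Flatness outside $\supp c$ follows by induction.
\end{proof}

\section{Local division of the identity mod $\cO(k^{-\infty})$}\label{div}

Fix a coordinate chart $\cU\cong\mathbb R^{2n}$, a unitary frame of
$\Lambda$ over $\cU$, and a compact set $Y\subset\cU$. We put
\[
\ep=k^{-1/2},\qquad x=y+z=y+\ep w .
\]

For $s\in\mathbb N$, let $\cS^s$ be the Hilbert space of matrix valued
functions $u(w)$ on $\mathbb R^{2n}$ with
$w^\gamma\partial^{\gamma'}u\in L^2$ for $|\gamma|+|\gamma'|\le s$, and let
$\cS^{-s}$ be its dual. These spaces are invariant under linear changes of
variables, and $w_a$, $\partial_{w_a}$ map $\cS^{s+1}$ continuously into
$\cS^s$ for all $s\in\mathbb Z$. We recall that a temperate distribution is
determined by its Hermite coefficients $u_\gamma$, and that it belongs to
$\cS^s$ if and only if $\sum(1+|\gamma|)^s|u_\gamma|^2<\infty$, with
equivalence of norms.

Let $\cE^s$ be the space of \emph{profiles} $u(y,w)$ which vanish for
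$y\notin Y$ and satisfy
\[
w^\gamma u\in C^\infty(\cU;\cS^s)\quad\text{for all }\gamma .
\]
A profile decreases rapidly in $w$ but may be singular. In particular
$\cE^{-n-1}$ contains $\rho(y)\delta(w)$ for $\rho$ smooth and supported in
$Y$. A second order differential operator in $(y,w)$, with coefficients
smooth in $y$ and polynomial in $w$, maps $\cE^{-n+1}$ into $\cE^{-n-1}$.
Parity will always refer to $w\mapsto-w$.

Let $\chi(z)$ be a cutoff function, equal to $1$ near $0$, whose support is
a ball centered at $0$ and so small that $(y+z,y)\in\Omega$ for $y\in Y$,
$z\in\supp\chi$. To a profile we associate the kernel
\[
[u]=k^n\chi(z)\,u(y,z/\ep)\,\tau^k .
\]
We write $A=\cO_*(\ep^N)$ if $\|A\|_{-3n-2}=\cO(\ep^{N-8n-5})$. All that
matters about the numbers $3n+2$ and $8n+5$ is that they are fixed. If
$u\in\cE^{-n-1}$, and $f(y,z)$ is smooth and vanishes for
$z\notin\supp\chi$, then
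\begin{equation}\label{rem}
k^nf(y,z)\,u(y,z/\ep)\,\tau^k=\cO_*(1).
\end{equation}
To see this, pair the kernel with a smooth one, locally $\varphi\tau^k$, and
use $(y,w)$ as variables. Then $u(y,\cdot)$ is applied to a function
supported in $|w|\le C/\ep$, whose norm in $\cS^{n+1}$ is
$\cO(\ep^{-2n-1})\|\varphi\|_{C^{n+1}}$. By the Sobolev embedding,
$\|\varphi\|_{C^{n+1}}\le Ck^{3n+2}\|\varphi\tau^k\|_{3n+2}$, and
(\ref{rem}) follows.

\begin{lem}\label{taylor}
Let $v\in\cE^{-n+1}$, and let $c\in C^\infty(X)$ be supported in $Y$. For
every $N$,
\begin{align}
k^{-1}\cL[v]&=\sum_{j<N}\ep^j[\cL_jv]+\cO_*(\ep^N),\label{expL}\\
K_c&=\sum_{j<N}\ep^j[G_j(c)]+\cO_*(\ep^N).\label{expK}
\end{align}
Here $\cL_j:\cE^{-n+1}\to\cE^{-n-1}$ multiplies parity by $(-1)^j$, and
$G_j(c)\in\cE^{-n-1}$ has parity $(-1)^j$. The first terms are
\begin{gather}
\cL_0=-2\,\partial_w\cdot\partial_w+\tfrac12Bw\cdot Bw-2\kappa+\cW,
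\label{osc}\\
G_0(c)=cGP,\qquad G=\exp\big(-\tfrac14|B|w\cdot w\big),\notag
\end{gather}
with $g$, $B$, $\kappa$, $W$, $c$ and $P$ evaluated at $y$.
\end{lem}

\begin{proof}
Write $\alpha=\sum(\alpha_a'dx_a+\alpha_a''dy_a)$, with coefficients viewed
as functions of $(y,z)$. In the frame $\tau^k$ and the variables $(y,w)$,
the covariant derivatives along the two factors of $X\times X$ become
\begin{align*}
\ep\nabla_{x_a}&=\partial_{w_a}-i\ep^{-1}\alpha_a'(y,\ep w)
+\ep\Gamma_a'(y,\ep w),\\
\ep\nabla_{y_a}&=-\partial_{w_a}-i\ep^{-1}\alpha_a''(y,\ep w)
+\ep\Gamma_a''(y,\ep w)+\ep\partial_{y_a},
\end{align*}
where $\Gamma'$, $\Gamma''$ come from the connection on $\Lambda$. Recall
that $\alpha$ vanishes at $z=0$. By (\ref{L}), $\ep^2\cL$ is therefore a
second order operator in $(y,w)$ whose coefficients are finite sums of terms
$\ep^lw^\gamma f(y,\ep w)$, with $l\ge0$ and $f$ smooth. It is invariant
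under $(\ep,w)\mapsto(-\ep,-w)$.

Taylor expansion of each $f$ in its second argument produces the $\cL_j$,
with the stated parity. It leaves remainders of the same form with $l\ge N$,
and these contribute $\cO_*(\ep^N)$ by (\ref{rem}). In the terms where
$\chi$ is differentiated, $f$ vanishes near $z=0$, so they consist of
remainder only. This proves (\ref{expL}). By (\ref{alpha}), the term of
order $\ep^0$ in $\ep^2\nabla^*\nabla$ is
\[
-\big(\partial_w-\tfrac i2Bw\big)^2-\big(\partial_w+\tfrac i2Bw\big)^2
=-2\,\partial_w\cdot\partial_w+\tfrac12Bw\cdot Bw ,
\]
which gives (\ref{osc}).

Outside the set where $y\in Y$ and $\chi(z)=1$, the kernel $K_c$ is
uniformly $\cO(k^{-\infty})$, by Proposition \ref{Kc}. For $y\in Y$ and
$\ep w\in\supp\chi$, we can write
$k\Phi=\sum w_aw_b\Phi_{ab}(y,\ep w)$ with smooth $\Phi_{ab}$, and this has
real part $\ge|w|^2/C$. So every $\ep$-derivative of
$\ep^{2l}e^{-k\Phi}a_l(y,\ep w)$, at fixed $(y,w)$, is uniformly bounded
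there. Taylor's formula in $\ep$ gives (\ref{expK}), with a remainder that
is uniformly $\cO(k^n\ep^N)$. Each $G_j(c)$ is $G$ times a polynomial in
$w$, with smooth coefficients supported in $Y$. The parity follows again
from invariance under $(\ep,w)\mapsto(-\ep,-w)$.
\end{proof}

\begin{lem}\label{model}
Every $u\in\cE^{-n-1}$ can be written as $u=cGP+\cL_0v$, where
$v\in\cE^{-n+1}$ and $c$ is the smooth function, supported in $Y$, given by
\begin{equation}\label{c}
cP=\frac{\int G\,PuP\,dw}{\int G^2\,dw}.
\end{equation}
If $u$ is even or odd, then so is $v$, and $c=0$ if $u$ is odd.
\end{lem}

\begin{proof}
Fix $y$ and let $\sigma_1,\dots,\sigma_{2n}>0$ be the eigenvalues of $|B|$.
After a linear change of variables, $\cL_0-\cW$ becomes
$\sum\sigma_a(-\partial_{w_a}^2+w_a^2-1)$ and $G$ becomes
$\exp(-\frac12\sum w_a^2)$. This operator is diagonal in the Hermite basis,
with eigenvalues $2\sum\sigma_a\gamma_a$, $\gamma\in\mathbb N^{2n}$. Since
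$\cW\ge0$ has kernel $\mathbb CP$, the null space of $\cL_0$ is spanned by
$GP$. The orthogonal projection onto it is $Qu=cGP$, with $c$ as in
(\ref{c}). The Hermite expansion shows that
$\cL_0+Q:\cS^{s+2}\to\cS^s$ is an isomorphism for every $s\in\mathbb Z$. It
depends smoothly on $y$ in operator norm, hence so does its inverse.

Put $v=(\cL_0+Q)^{-1}u\in C^\infty(\cU;\cS^{-n+1})$. Then $Qv=Qu$, so
$u=Qu+\cL_0v$. The statements on support and parity are clear. It remains to
check that $w^\gamma v\in C^\infty(\cU;\cS^{-n+1})$, which we do by
induction on $|\gamma|$, using
\[
(\cL_0+Q)(w^\gamma v)=w^\gamma u+[\cL_0,w^\gamma]v+[Q,w^\gamma]v .
\]
The first commutator term is a combination of $w^{\gamma'}v$ and
$\partial_{w_a}(w^{\gamma'}v)$ with $|\gamma'|<|\gamma|$. The second is a
polynomial times $G$. All coefficients are smooth in $y$. So the right hand
side is in $C^\infty(\cU;\cS^{-n-1})$, and we apply the inverse.
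\end{proof}

We can now solve the first equation in (\ref{idea}).

\begin{prop}\label{division}
Let $\rho\in C^\infty(X)$ be supported in $Y$. There are profiles
$v_j\in\cE^{-n+1}$ and smooth functions $c_j$ supported in $Y$, with $c_j=0$
for odd $j$, such that for every $N$
\begin{equation}\label{divide}
\rho I=\sum_{j<N}\ep^j\big(K_{c_j}+k^{-1}\cL[v_j]\big)+\cO_*(\ep^N).
\end{equation}
Here we take $K_0=0$. Moreover,
$c_0\,m=(2\pi)^{-n}\rho\,|\omega^n|/n!$ as measures.
\end{prop}

\begin{proof}
Write $m=m'(y)dy$. Then $\rho I=[u_0]$, with the even profile
$u_0=\rho(y)m'(y)^{-1}\delta(w)$. Using Lemma \ref{model}, define
successively
\[
u_j=c_jGP+\cL_0v_j,\qquad
u_{j+1}=-\sum_{l=0}^j\big(G_{j+1-l}(c_l)+\cL_{j+1-l}v_l\big).
\]
By induction, $u_j\in\cE^{-n-1}$ and $v_j\in\cE^{-n+1}$ have parity
$(-1)^j$, and $c_j=0$ for odd $j$. Expand the sum in (\ref{divide}) by Lemma
\ref{taylor}. The coefficient of $\ep^0$ is $[u_0]$, and for $0<j<N$ the
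coefficient of $\ep^j$ is $[u_j]-[u_j]=0$. This proves (\ref{divide}).

By (\ref{c}), $c_0m'=\rho/\int G^2dw
=(2\pi)^{-n}\rho\,|\mu_1\cdots\mu_n|\sqrt{\det g}$, which is the last
assertion.
\end{proof}

\section{The global Hodge projection}\label{glob}

Apply $\cP$ to (\ref{divide}). The terms $\cL[v_j]$ disappear, by
(\ref{PI}). By Lemma \ref{crude}(b), $\cP K_c-K_c$ is negligible, and Lemma
\ref{crude}(a) controls the remainder. So for all $s$ and $N$,
\[
\Big\|\cP(\rho I)-\sum_{2j<N}k^{-j}K_{c_{2j}}\Big\|_s=\cO(k^{C_s-N/2}),
\]
where $C_s$ \emph{does not depend on $N$}.

Let $\rho$ run through a finite partition of unity subordinate to charts,
and add. The sum of the $\cP(\rho I)$ is $K$. All the $K_c$ have the same
factor $k^n\Psi^k$, so we may collect the powers of $k$ in their amplitudes
and take an asymptotic sum $b\sim\sum k^{-j}b_j$. Since
$\|\Psi^ka\|_s=\cO(k^s)\|a\|_{C^s}$ and $N$ is arbitrary, we conclude that
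\begin{equation}\label{global}
K-k^n\Psi^kb\quad\text{is negligible on }X\times X .
\end{equation}
Both $K$ and $\Psi$ are unchanged when we exchange $x$, $y$ and take
adjoints. We may therefore replace $b(x,y;k)$ by its mean with $b(y,x;k)^*$.

It remains to describe the phase as in \cite{BS}. Let $s$ now denote a
non-vanishing holomorphic section of $L$ over an open set $\widetilde X$,
with $|s|^2=e^{-2\phi}$. The unitary frame $t=e^\phi s$ satisfies
$\nabla t=-i\beta\otimes t$ with $i\beta=\partial\phi-\db\phi$. Near the
diagonal of $\widetilde X\times\widetilde X$, define $\psi$ by
\[
\Psi=e^{\psi(x,y)}t(x)t(y)^*,\qquad\psi(x,x)=0 .
\]
Then $\re\psi=-\re\Phi$ and $\theta=-d\psi+i\beta(x)-i\beta(y)$. Proposition
\ref{phase} and the vanishing of $\theta$ on $D$ give
\begin{gather}
\psi(x,x)=0,\qquad\re\psi\asymp-|x-y|^2,\qquad
\psi(y,x)=\ov{\psi(x,y)},\label{psi1}\\
d_x\psi=-d_y\psi=\partial\phi-\db\phi\qquad\text{for }x=y .\label{psi2}
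\end{gather}

In the frame $t^k$, the semiclassical principal symbol of $k^{-2}\Delta$ is
\[
p(x,\xi)=(\xi-\beta(x))\cdot(\xi-\beta(x)),
\]
with zero set $\Sigma=\{\xi=\beta(x)\}$. We use the Poisson bracket
$\{f,f'\}=\sum(f_{\xi_a}f'_{x_a}-f_{x_a}f'_{\xi_a})$. The statement in
\cite{BS} refers to the stable outgoing and incoming manifolds $J_+$ and
$J_-=\ov{J_+}$ of $p$, which go back to \cite{MeSj}; see also \cite{BG}. We
need only their defining properties. Locally $J_+$ is given by equations
$f_1=\dots=f_n=0$, where the $f_j$ are smooth complex functions vanishing on
$\Sigma$ such that
\begin{itemize}
\item[(i)] $p$ and all $\{f_j,f_l\}$ belong to the ideal generated by
$f_1,\dots,f_n$, modulo functions vanishing to infinite order on $\Sigma$;
\item[(ii)] the matrix $M_1=\big(\frac1i\{f_j,\ov f_l\}\big)$ is positive
definite on $\Sigma$.
\end{itemize}
A smooth function is evaluated at a complex covector through its Taylor
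series at $\xi=\beta(x)$. Accordingly, the relations
\begin{equation}\label{psi3}
\big(x,\tfrac1id_x\psi\big)\in J_+,\qquad
\big(y,-\tfrac1id_y\psi\big)\in J_-
\end{equation}
mean that $f_j(x,\frac1id_x\psi)$ and $\ov f_j(y,-\frac1id_y\psi)$ vanish as
Taylor series along $D$. These series are well defined because of
(\ref{psi2}).

\begin{prop}\label{stable}
The phase $\psi$ satisfies {\rm(\ref{psi3})}. Any other smooth function
satisfying {\rm(\ref{psi1})--(\ref{psi3})} differs from $\psi$ by a flat
function.
\end{prop}

\begin{proof}
Let $f$ be the column of the $f_j$. By (i) and (ii), the matrix of Poisson
brackets of $f_1,\dots,f_n,\ov f_1,\dots,\ov f_n$ is invertible on $\Sigma$.
So these functions serve as coordinates normal to $\Sigma$. The quadratic
part of $p$ has no terms $\ov f_j\ov f_l$, by (i), and no terms $f_jf_l$,
since $p$ is real. Thus $p=f^*M_2f+\cO(|f|^3)$ with $M_2$ positive definite,
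and $\{p,f\}=-iM_1M_2f+\cO(|f|^2)$. On the other hand, (i) shows that the
$\{p,f_j\}$ belong to the ideal. Hence, to infinite order on $\Sigma$,
\[
\{p,f\}=-iMf,\qquad\text{where }M=M_1M_2\text{ on }\Sigma .
\]
The eigenvalues of $M_1M_2$ are positive, since both factors are positive
definite.

Put $\xi=\frac1id_x\psi$ and $\eta=-\frac1id_y\psi$. The two components of
$i\theta$ are $\xi-\beta(x)$ and $-(\eta-\beta(y))$, so
\begin{gather}
p(x,\xi)+p(y,\eta)=-\theta\cdot\theta,\label{eik}\\
i\nu=\sum_a\big(p_{\xi_a}(x,\xi)\partial_{x_a}
-p_{\xi_a}(y,\eta)\partial_{y_a}\big).\notag
\end{gather}
Differentiating the eikonal equation with respect to $x_a$, we get
$i\nu\xi_a\equiv-p_{x_a}(x,\xi)$. By the chain rule, the Taylor series
$\widetilde f=f(x,\xi)$ satisfies $i\nu\widetilde f=\{p,f\}(x,\xi)$, that
is, $(\nu+M)\widetilde f=0$. A non-zero leading term of $\widetilde f$ would
be annihilated by $\nu_0+M_1M_2$, whose eigenvalues are positive in every
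degree. So $\widetilde f=0$. This is the first relation in (\ref{psi3}), and
the second follows from it by the symmetry in (\ref{psi1}).

Conversely, a function satisfying (\ref{psi1}) and (\ref{psi2}) defines an
admissible $\Phi$ over $\widetilde X$. If it also satisfies (\ref{psi3}),
then both terms on the left of (\ref{eik}) are flat, by (i). So $\Phi$
solves the eikonal equation, and Proposition \ref{phase} applies.
\end{proof}

In particular, $\psi$ has the same Taylor series along $D$ as the phase
constructed in \cite{BS}. Either one can be used, since a flat change of
$\psi$ alters $e^{k\psi}$ near $D$ by a negligible function. Collecting
Proposition \ref{gap}, (\ref{global}) and Propositions \ref{division} and
\ref{stable}, we have proved the theorem of Berman and Sj\"ostrand:

\begin{thm}\label{main}
Let $X$ be a compact complex Hermitian manifold of dimension $n$ with a
smooth positive measure $m$. Let $L$ be a holomorphic Hermitian line bundle
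whose curvature $\Theta$ is everywhere non-degenerate, with $n_-$ negative
eigenvalues. If $q\ne n_-$ and $k$ is large, then $\Delta_q$ is injective on
$(0,q)$-forms with values in $L^k$.

If $q=n_-$, the kernel $K$ of the orthogonal projection onto $\ker\Delta_q$
is negligible off the diagonal. Let $s$ be a non-vanishing holomorphic
section of $L$ over an open set $\widetilde X$, with $|s|^2=e^{-2\phi}$.
Near the diagonal of $\widetilde X\times\widetilde X$ we have, in the frame
$(e^\phi s)^k$,
\[
K(x,y)=k^ne^{k\psi(x,y)}b(x,y;k)+r(x,y;k),
\]
where all derivatives of $r$ are locally uniformly $\cO(k^{-\infty})$. The
phase $\psi$ is smooth and satisfies {\rm(\ref{psi1})--(\ref{psi3})}, which
determine it up to a flat function. The symbol
$b(x,y;k):\Lambda^{0,q}T_y^*X\to\Lambda^{0,q}T_x^*X$ is independent of $s$
and satisfies
\begin{gather*}
b\sim\sum_{j\ge0}k^{-j}b_j\ \text{ in }C^\infty,\qquad
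b(x,y;k)^*=b(y,x;k),\\
b_0(x,x)\,m(dx)=\frac{|(i\Theta)^n|}{(2\pi)^n\,n!}\,P(x).
\end{gather*}
\end{thm}

\begin{rem}
As in \cite{BS}, one may replace $L^k$ by $L^k\otimes E$, where $E$ is a
holomorphic Hermitian vector bundle. The proof is the same, with
$\Lambda\otimes E$ in place of $\Lambda$ and with the functions $c$, $e$
replaced by sections of $\operatorname{End}E$. Indeed, the curvature of $E$
enters Proposition \ref{weitz} only through the terms discarded by $\simeq$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBS} R.~Berman, B.~Berndtsson, J.~Sj\"ostrand, \emph{A direct
approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat.
46 (2008), 197--217.

\bibitem{BS} R.~Berman, J.~Sj\"ostrand, \emph{Asymptotics for Bergman-Hodge
kernels for high powers of complex line bundles}, Ann. Fac. Sci. Toulouse
Math. (6) 16 (2007), 719--771; arXiv:math/0511158.

\bibitem{BL} J.-M.~Bismut, G.~Lebeau, \emph{Complex immersions and Quillen
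metrics}, Publ. Math. IH\'ES 74 (1991).

\bibitem{BG} L.~Boutet de Monvel, V.~Guillemin, \emph{The spectral theory of
Toeplitz operators}, Ann. of Math. Studies 99, Princeton Univ. Press, 1981.

\bibitem{BoSj} L.~Boutet de Monvel, J.~Sj\"ostrand, \emph{Sur la
singularit\'e des noyaux de Bergman et de Szeg\"o}, Ast\'erisque 34--35
(1976), 123--164.

\bibitem{Ca} D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, in
Analysis and geometry in several complex variables, Birkh\"auser, 1999,
1--23.

\bibitem{Ch1} L.~Charles, \emph{Quantization of compact symplectic
manifolds}, arXiv:1409.8507.

\bibitem{Ch2} L.~Charles, \emph{Landau levels on a compact manifold},
arXiv:2012.14190.

\bibitem{Ch3} L.~Charles, \emph{On the spectrum of non degenerate magnetic
Laplacian}, arXiv:2109.05508.

\bibitem{Ch4} L.~Charles, \emph{Resolvents of Bochner Laplacians in the
semiclassical limit}, preprint, 2023.

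\bibitem{Chi} Y.-L.~Chiang, \emph{Semi-classical asymptotics of Bergman and
spectral kernels for $(0,q)$-forms}, Bull. Inst. Math. Acad. Sin. (N.S.) 18
(2023), 299--364.

\bibitem{DLM} X.~Dai, K.~Liu, X.~Ma, \emph{On the asymptotic expansion of
Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

\bibitem{DS} M.~Dimassi, J.~Sj\"ostrand, \emph{Spectral asymptotics in the
semi-classical limit}, London Math. Soc. Lecture Note Ser. 268, Cambridge
Univ. Press, 1999.

\bibitem{GU} V.~Guillemin, A.~Uribe, \emph{The Laplace operator on the
$n$-th tensor power of a line bundle: eigenvalues which are uniformly
bounded in $n$}, Asymptotic Anal. 1 (1988), 105--113.

\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, \emph{Puits multiples en
m\'ecanique semi-classique VI (cas des puits sous-vari\'et\'es)}, Ann. Inst.
H. Poincar\'e Phys. Th\'eor. 46 (1987), 353--372.

\bibitem{HKSX} H.~Hezari, C.~Kelleher, S.~Seto, H.~Xu, \emph{Asymptotic
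expansion of the Bergman kernel via perturbation of the Bargmann-Fock
model}, arXiv:1411.7438.

\bibitem{Hou} Y.-C.~Hou, \emph{Asymptotic expansion of the Bergman kernel
via semi-classical symbolic calculus}, Bull. Inst. Math. Acad. Sin. (N.S.)
17 (2022), 1--51.

\bibitem{HM} C.-Y.~Hsiao, G.~Marinescu, \emph{Asymptotics of spectral
function of lower energy forms and Bergman kernel of semi-positive and big
line bundles}, Comm. Anal. Geom. 22 (2014), 1--108.

\bibitem{Ko} Yu.~A.~Kordyukov, \emph{Semiclassical spectral analysis of the
Bochner-Schr\"odinger operator on symplectic manifolds of bounded geometry},
arXiv:2012.14196.

\bibitem{MM} X.~Ma, G.~Marinescu, \emph{The first coefficients of the
asymptotic expansion of the Bergman kernel of the spin$^c$ Dirac operator},
Internat. J. Math. 17 (2006), 737--759; arXiv:math/0511395.

\bibitem{MelSj} A.~Melin, J.~Sj\"ostrand, \emph{Fourier integral operators
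with complex-valued phase functions}, Lecture Notes in Math. 459, Springer,
1975, 120--223.

\bibitem{MeSj} A.~Menikoff, J.~Sj\"ostrand, \emph{On the eigenvalues of a
class of hypoelliptic operators}, Math. Ann. 235 (1978), 55--85.

\bibitem{Ze} S.~Zelditch, \emph{Szeg\"o kernels and a theorem of Tian},
Internat. Math. Res. Notices 1998, no.~6, 317--331.

\end{thebibliography}

\end{document}
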